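\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\varepsilon}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\sat}{\mathfrak{S}}
\newcommand{\pt}{\widehat{\otimes}_{\pi,i=1}^n}

\begin{document}

\title[Subprojectivity]{A short proof of subprojectivity for projective \\ tensor products of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Galego and Samuel, Causey proved that for a projective tensor product of finitely many spaces $C(K_i)$, both $c_0$-saturation and subprojectivity are equivalent to all of the compact spaces $K_i$ being scattered. We give a short proof which uses only textbook facts. It rests on one inequality for cutoff functions and an induction over locally compact spaces, and it yields complemented copies of $c_0$ directly.
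\end{abstract}

\maketitle

\section{Introduction}

Throughout, the scalar field $\kk$ is real or complex, subspaces are closed, and operators are bounded and linear. A Banach space $X$ is \emph{$c_0$-saturated} if each of its infinite dimensional subspaces contains an isomorphic copy of $c_0$. Following Whitley \cite{W}, it is \emph{subprojective} if each of its infinite dimensional subspaces contains the range of an infinite rank projection defined on $X$. A topological space is \emph{scattered} if it has no non-empty subset without isolated points.

A Banach space $X$ which contains $C(K)$, for a non-scattered compact Hausdorff space $K$, has neither of the two properties. Indeed, such a $K$ maps continuously onto $[0,1]$ (see \cite{PS} or \cite[Theorem 8.5.4]{Se}), so we have isometric inclusions $\ell_2\subset C[0,1]\subset X$. Thus $X$ is not $c_0$-saturated. A projection of $X$ onto a subspace of this $\ell_2$ restricts to a weakly compact projection on $C[0,1]$ with the same range. The square of a weakly compact operator on $C[0,1]$ is compact \cite{Gr}, so the range is finite dimensional. Thus $X$ is not subprojective.

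The projective tensor product $\pt X_i$ of Banach spaces $X_1,\ldots,X_n$ is the completion of their algebraic tensor product in the largest norm satisfying $\|\otimes_{i=1}^n x_i\|=\prod_{i=1}^n\|x_i\|$. Its unit ball is the closed convex hull of the tensors $\otimes_{i=1}^n x_i$ with all $\|x_i\|\leqslant 1$. Operators $A_i:X_i\to Y_i$ induce an operator $\otimes_{i=1}^n A_i$ of norm $\prod_{i=1}^n\|A_i\|$ between the tensor products. In particular, up to isomorphism, the tensor product distributes over finite direct sums in each factor. Our purpose is to give a short proof of the following theorem of Causey \cite[Theorem 1.1]{C}.

\begin{theorem}\label{main}
Let $n\geqslant 1$, let $K_1,\ldots,K_n$ be non-empty compact Hausdorff spaces, and let $X=\pt C(K_i)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is $c_0$-saturated.
\item $X$ is subprojective.
\item All of $K_1,\ldots,K_n$ are scattered.
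\end{enumerate}
\end{theorem}

The case of two metrizable spaces is due to Galego and Samuel \cite{GS}. The proof of the general case in \cite{C} renorms each factor with the Grasberg norm, derives an approximation lemma from a representation of $X^*$, and builds a basic sequence while keeping track of tensor representations of its approximants. Subprojectivity then comes from a theorem of D\'iaz and Fern\'andez \cite{DF}. We need none of these steps, and we make no reduction to metrizable spaces or to ordinal intervals. Instead, we allow the underlying spaces to be locally compact. Cutoff functions let us replace one of them by a compact subset, and removing finitely many points from that subset lowers its Cantor-Bendixson index. A single inequality, \eqref{key} below, provides both the copy of $c_0$ and its complementation.

Several ingredients come from earlier work, of which the closest is that of Oikhberg and Spinu \cite{OS}. Our operators $P_h$, $R_h$ and the splitting of $I-R_h$ are continuous analogues of what they use for tensor products of spaces with unconditional finite dimensional decompositions \cite[Section 3]{OS}, and Lemma \ref{soft} adapts observations from \cite[Section 2]{OS}. Transfinite induction is combined with strict singularity and a gliding hump in \cite[Section 4]{OS}, \cite{GGP}, \cite{GP}, and \cite{C}. The last of these also uses a double induction and the classical device of averaging tensors over signs. Inequalities of the type \eqref{max}, and their connection with $c_0$, are familiar from the theory of $M$-ideals \cite{PW,KW}. Finally, detecting a complemented copy of $c_0$ by a weak$^*$-null sequence is the idea of Schlumprecht's criterion \cite{Sch}.

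\section{The cutoff operators}

For a Hausdorff space $L$, put $L^0=L$, let $L^{\xi+1}$ be the set of non-isolated points of $L^\xi$, and take intersections at limit ordinals. These sets are closed and decreasing. If $L$ is scattered, they are eventually empty, and the least $\xi$ with $L^\xi=\varnothing$ is the \emph{Cantor-Bendixson index} $CB(L)$. If $M\subset L$, then $M^\xi\subset M\cap L^\xi$ by induction on $\xi$, so $CB(M)\leqslant CB(L)$.

Locally compact spaces are assumed to be Hausdorff. For such a space $L$, we write $C_0(L)$ for the space of continuous scalar functions vanishing at infinity. Thus $C_0(L)=C(L)$ if $L$ is compact, and $C_0(\varnothing)=\{0\}$. Scatteredness enters our induction only through the next, standard, observation.

\begin{lemma}\label{top}
Let $K$ be a non-empty, scattered, compact Hausdorff space. There are an open set $M\subset K$ with $CB(M)<CB(K)$ and an integer $d$ such that $C(K)$ is isomorphic to $C_0(M)\oplus\kk^d$.
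\end{lemma}

\begin{proof}
A decreasing family of non-empty compact sets has non-empty intersection, so $CB(K)$ is a successor, say $\xi+1$. The set $F=K^\xi$ is compact and discrete, hence finite. For $M=K\setminus F$ we have $M^\xi\subset M\cap F=\varnothing$. Moreover, $C_0(M)$ is identified with $\{f\in C(K):f|_F=0\}$, which has finite codimension in $C(K)$.
\end{proof}

Now let $L_1,\ldots,L_n$ be any locally compact spaces, where $n\geqslant 1$, and let $X=\pt C_0(L_i)$. For $1\leqslant m\leqslant n$ and a locally compact space $M$, denote by $X_m(M)$ the same tensor product with the $m$th factor replaced by $C_0(M)$.

Let $H$ be the set of all tuples $h=(h_1,\ldots,h_n)$ of compactly supported continuous functions $h_i:L_i\to[0,1]$, directed by the pointwise order. For $h\in H$, define the \emph{cutoff operators} $P_h,R_h:X\to X$ by
\[
P_h(\otimes_{i=1}^n f_i)=\otimes_{i=1}^n h_if_i,\qquad R_h(\otimes_{i=1}^n f_i)=\otimes_{i=1}^n(1-h_i)f_i.
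\]
Both have norm at most $1$.

\begin{lemma}\label{cut}
The cutoff operators have the following properties.
\begin{enumerate}[(i)]
\item For every $x\in X$, $\lim_{h\in H}\|x-P_hx\|=0$.
\item For every $h\in H$, $I-R_h$ is a sum of $n$ operators, the $m$th of which factors through $X_m(\operatorname{supp}h_m)$.
\item For every $h\in H$ and $x,y\in X$,
\begin{equation}\label{key}
\|x+y\|\leqslant\max\{\|x\|,\|y\|\}+\|x-P_hx\|+\|y-R_hy\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By Urysohn's lemma, $\lim_h h_if=f$ in norm for each $f\in C_0(L_i)$. This proves the assertion for elementary tensors. These span a dense set and $\|P_h\|\leqslant 1$, so it holds on all of $X$.

$(ii)$ Let $D_i$ be multiplication by $h_i$ on $C_0(L_i)$. Telescoping gives
\[
I-R_h=\sum_{m=1}^n (I-D_1)\otimes\cdots\otimes(I-D_{m-1})\otimes D_m\otimes I\otimes\cdots\otimes I.
\]
The operator $D_m$ factors through $C(\operatorname{supp}h_m)$: the first map is restriction, and the second multiplies by $h_m$ and extends by zero. Hence the $m$th summand factors through $X_m(\operatorname{supp}h_m)$.

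$(iii)$ By the triangle inequality, it is enough to prove that
\begin{equation}\label{max}
\|P_hx+R_hy\|\leqslant\max\{\|x\|,\|y\|\}.
\end{equation}
By homogeneity and the description of the unit ball of $X$, we need only show that $\|P_hx+R_hy\|\leqslant 1$ when $x=\otimes_{i=1}^nf_i$ and $y=\otimes_{i=1}^ng_i$ with all $\|f_i\|,\|g_i\|\leqslant 1$.

Let $G=\{\sigma\in\{-1,1\}^n:\sigma_1\cdots\sigma_n=1\}$. For $J\subset\{1,\ldots,n\}$, the average of $\prod_{i\in J}\sigma_i$ over $G$ is $1$ if $J$ is empty or is the whole set. Otherwise it is $0$, as one sees by changing one sign inside $J$ and one outside $J$. Multilinear expansion therefore shows that
\[
P_hx+R_hy=\frac{1}{|G|}\sum_{\sigma\in G}\otimes_{i=1}^n\bigl(h_if_i+\sigma_i(1-h_i)g_i\bigr).
\]
Since $|h_if_i+\sigma_i(1-h_i)g_i|\leqslant h_i+(1-h_i)=1$ pointwise, each tensor in this average has norm at most $1$.
\end{proof}

\section{Main results}

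Let $\sat$ be the class of Banach spaces $X$ such that every infinite dimensional subspace of $X$ contains a copy of $c_0$ which is complemented in $X$. This class is closed under isomorphism and contains the finite dimensional spaces. Its members are both $c_0$-saturated and subprojective.

An operator is \emph{strictly singular} if it is bounded below on no infinite dimensional subspace. We use three classical facts.
\begin{enumerate}
\item[(F1)] Finite sums of strictly singular operators are strictly singular. So is the composition, in either order, of a strictly singular operator with any operator \cite[Section 2.c]{LT}.
\item[(F2)] Every strictly singular operator from $c_0$ into a Banach space is compact \cite[Theorem 2.4.10]{AK}.
\item[(F3)] The space $c_0$ belongs to $\sat$ \cite[Proposition 2.a.2]{LT}.
\end{enumerate}

\begin{lemma}\label{soft}
\begin{enumerate}[(i)]
\item Let $Z$ be a subspace of a Banach space $X$, and suppose that no copy of $c_0$ in $Z$ is complemented in $X$. Then $A|_Z$ is strictly singular for every operator $A$ from $X$ into a space $Y\in\sat$.
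\item The class $\sat$ is closed under finite direct sums.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $A$ is bounded below on an infinite dimensional subspace $W$ of $Z$. There is a projection $Q$ of $Y$ onto a copy of $c_0$ in $A(W)$. Then $(A|_W)^{-1}QA$ is a projection of $X$ onto a copy of $c_0$ in $Z$, a contradiction.

$(ii)$ Let $X$ be a finite direct sum of members of $\sat$, and let $Z\subset X$ be as in $(i)$. Each coordinate projection is strictly singular on $Z$. By (F1), so is their sum, the identity. Hence $Z$ is finite dimensional.
\end{proof}

The next proposition is the main step. We keep the notation of Section 2.

\begin{proposition}\label{local}
Let $L_1,\ldots,L_n$ be locally compact spaces and let $X=\pt C_0(L_i)$. If $X_m(K)\in\sat$ for every $1\leqslant m\leqslant n$ and every compact $K\subset L_m$, then $X\in\sat$.
\end{proposition}

\begin{proof}
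Suppose that $Z$ is an infinite dimensional subspace of $X$ and that no copy of $c_0$ in $Z$ is complemented in $X$. By Lemma \ref{cut}$(ii)$, Lemma \ref{soft}$(i)$, and (F1), the operator $(I-R_h)|_Z$ is strictly singular for every $h\in H$.

We choose unit vectors $z_1,z_2,\ldots$ in $Z$ so that each of the compact sets
\[
B_k=\Bigl\{\sum_{j=1}^k a_jz_j:|a_1|,\ldots,|a_k|\leqslant 1\Bigr\}
\]
lies in the open ball of radius $2$ about the origin. Start with $B_0=\{0\}$. Given $B_k$, take $0<\ee<1/2$ such that $\|x\|\leqslant 2-2\ee$ for all $x\in B_k$. By Lemma \ref{cut}$(i)$, there is $h\in H$ with $\sum_{j=1}^k\|z_j-P_hz_j\|<\ee$. By strict singularity, there is a unit vector $z_{k+1}\in Z$ with $\|z_{k+1}-R_hz_{k+1}\|<\ee$. For $x\in B_k$ and $|a|\leqslant 1$, inequality \eqref{key} gives
\[
\|x+az_{k+1}\|<(2-2\ee)+\ee+\ee=2,
\]
as required.

Consequently, there is an operator $S:c_0\to Z$ which takes the unit vector basis $(e_j)$ to $(z_j)$. If $A$ is a strictly singular operator with domain $Z$, then $AS$ is compact by (F1) and (F2). Since $(e_j)$ is weakly null,
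\begin{equation}\label{null}
\|Az_j\|\to 0\quad\text{for every strictly singular operator $A$ with domain $Z$.}
\end{equation}

Choose $z_j^*\in X^*$ with $\|z_j^*\|=z_j^*(z_j)=1$. For $x\in X$ with $\|x\|\leqslant 1$ and for $h\in H$, a second application of \eqref{key} gives
\[
1+|z_j^*(x)|\leqslant\max_{|\theta|=1}\|\theta x+z_j\|\leqslant 1+\|x-P_hx\|+\|z_j-R_hz_j\|.
\]
The last term tends to $0$ by \eqref{null}, so $\limsup_j|z_j^*(x)|\leqslant\|x-P_hx\|$. As $h$ was arbitrary, Lemma \ref{cut}$(i)$ shows that $z_j^*(x)\to 0$. Thus $Tx=(z_j^*(x))_{j=1}^\infty$ defines an operator $T:X\to c_0$. By (F3) and Lemma \ref{soft}$(i)$, $T|_Z$ is strictly singular. But $\|Tz_j\|\geqslant z_j^*(z_j)=1$ for all $j$, which contradicts \eqref{null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $C(K_m)$ embeds isometrically in $\pt C(K_i)$ by placing the constant function $1$ in the other factors. By the second paragraph of the introduction, each of $(i)$ and $(ii)$ implies $(iii)$.

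For the converse implications, we show that $X=\pt C_0(L_i)$ belongs to $\sat$ whenever $L_1,\ldots,L_n$ are scattered and locally compact. This holds for $n=0$, where the empty tensor product is $\kk$. If it fails in general, take a counterexample with $n$ least and, for this $n$, with $(CB(L_1),\ldots,CB(L_n))$ lexicographically least.

By Proposition \ref{local}, there are $m$ and a compact set $K\subset L_m$, necessarily non-empty, such that $X_m(K)\notin\sat$. Take $M$ and $d$ as in Lemma \ref{top}. Then $X_m(K)$ is isomorphic to
\[
X_m(M)\oplus\Bigl(\widehat{\otimes}_{\pi,\,i\neq m}C_0(L_i)\Bigr)^d.
\]
The space $M$ is scattered and locally compact, and $CB(M)<CB(K)\leqslant CB(L_m)$, so $X_m(M)\in\sat$ by minimality. The tensor product in parentheses has $n-1$ factors, so it also belongs to $\sat$. Lemma \ref{soft}$(ii)$ now gives $X_m(K)\in\sat$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

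\bibitem{AK} F. Albiac and N.J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{C} R.M. Causey, \emph{Subprojectivity of projective tensor products of Banach spaces of continuous functions}, arXiv:2012.13440.

\bibitem{DF} S. D\'iaz and A. Fern\'andez, \emph{Reflexivity in Banach lattices}, Arch. Math. 63 (1994), 549--552.

\bibitem{GGP} E.M. Galego, M. Gonz\'alez, and J. Pello, \emph{On subprojectivity and superprojectivity of Banach spaces}, Results Math. 71 (2017), 1191--1205.

\bibitem{GS} E.M. Galego and C. Samuel, \emph{The subprojectivity of the projective tensor product of two $C(K)$ spaces with $|K|=\aleph_0$}, Proc. Amer. Math. Soc. 144 (2016), 2611--2617.

\bibitem{GP} M. Gonz\'alez and J. Pello, \emph{On subprojectivity of $C(K,X)$}, Proc. Amer. Math. Soc. 147 (2019), 3425--3429.

\bibitem{Gr} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

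\bibitem{KW} N.J. Kalton and D. Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. 461 (1995), 137--178.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{OS} T. Oikhberg and E. Spinu, \emph{Subprojective Banach spaces}, J. Math. Anal. Appl. 424 (2015), 613--635.

\bibitem{PW} R. Pay\'a and W. Werner, \emph{An approximation property related to $M$-ideals of compact operators}, Proc. Amer. Math. Soc. 111 (1991), 993--1001.

\bibitem{PS} A. Pe{\l}czy\'nski and Z. Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. 18 (1959), 211--222.

\bibitem{Sch} T. Schlumprecht, \emph{Limited sets in Banach spaces}, Dissertation, Universit\"at M\"unchen, 1987.

\bibitem{Se} Z. Semadeni, \emph{Banach spaces of continuous functions}, PWN, Warsaw, 1971.

\bibitem{W} R.J. Whitley, \emph{Strictly singular operators and their conjugates}, Trans. Amer. Math. Soc. 113 (1964), 252--261.

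\end{thebibliography}

\end{document}
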